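\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\ve}{\varepsilon}
\newcommand{\proof}{\noindent\emph{Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{Fully non-linear Diophantine approximation and the\\
solvability of partial differential equations on tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

To solve a linear partial differential equation on a torus, one divides each
Fourier coefficient by a value of the symbol. How small these denominators get
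depends on the periods, and is governed by a Diophantine inequality; see
\cite{Pta}. As a rule no integer variable enters this inequality linearly.
Sprind\v zuk \cite{Spr} pointed out in 1979 that there was no metric theory of
such \emph{fully non-linear} inequalities (see also \cite[\S4.6]{BVs}). In this
paper we prove the theorems of Khintchine and Jarn\'ik for every real polynomial
symbol with non-degenerate principal part, in any number $d\ge2$ of variables.
The degree, the orders in the different variables and the lower order terms are
arbitrary. We also find the exact Khintchine law for the wave equation on a fixed
cubical torus, where only the period in time varies.

Earlier results at this precision concern particular families of equations.
Beresnevich, Dodson, Kristensen and Levesley \cite{BDKL} settled the wave
equation. Harrap, Hussain and Kristensen \cite{HHK} extended their work to three
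unlike powers, with a restriction on the exponents. For equations in one space
variable see \cite{GY}, for the Schr\"odinger equation see \cite{Kri}, and for
inequalities with one linear variable see \cite{Sch64}. When the period lattice
varies over \emph{all} lattices there is a general theory, going back to Schmidt
\cite{Sch60} and developed in \cite{AM,KY,KS}. It gives no information on
rectangular lattices, which form a null set. For these, Bourgain \cite{Bou} found
the correct exponent for almost every diagonal ternary quadratic form, and
Schindler \cite{Sci} treated higher powers. On the Lindel\"of hypothesis Bourgain
could also fix one coefficient. The recently announced proof of the Riemann
hypothesis (see \cite{Pin}) would remove that hypothesis, but not the loss of a
factor $h^\ve$ in these results. Nothing below depends on it.

We derive the Diophantine problem in \S\ref{s:problem} and state the results in
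\S\ref{s:results}. The Lebesgue theory is proved in \S\ref{s:leb} and the
Hausdorff theory in \S\ref{s:haus}. The cubical torus is the subject of
\S\ref{s:cube}.

We write $f\ll g$ or $f=O(g)$ when $|f|\le Cg$ for a constant $C$, and
$f\asymp g$ when $f\ll g\ll f$. Lebesgue measure is denoted by $|\cdot|$ and
$s$-dimensional Hausdorff measure by $\cH^s$. Products, logarithms and
exponentials of vectors are taken coordinate by coordinate.

\section{Periodic solutions and the associated Diophantine problem}
\label{s:problem}

Let $d\ge2$, and give the variables $\xi_1,\dots,\xi_d$ positive integer weights
$w_1,\dots,w_d$. Put
\[
|w|=w_1+\dots+w_d,\qquad h(v)=\max_i|v_i|^{1/w_i}\quad(v\in\Z^d).
\]
Let $P$ be a real polynomial of weighted degree $m$, and let $P_0$, its
\emph{principal part}, be the sum of its terms of weighted degree $m$. For
$x\in(0,\infty)^d$ consider the equation
\begin{equation}\label{e:pde}
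P(D)U=f,\qquad D_j=\frac1{2\pi i}\frac{\partial}{\partial t_j},
\end{equation}
where $U$ and $f$ have period $1/x_j$ in $t_j$. In terms of Fourier coefficients
it reads $P(xv)U_v=f_v$ for $v\in\Z^d$.

Let $H^\sigma$ be the Sobolev space defined by
$\sum_v(1+h(v))^{2\sigma}|f_v|^2<\infty$. We say that \eqref{e:pde} is
\emph{solvable with loss $\mu$} if it has a solution in $H^{\sigma+m-\mu}$ for
every $f\in H^\sigma$ whose coefficients vanish on a certain fixed finite set.
This happens if and only if
\begin{equation}\label{e:loss}
|P(xv)|\gg h(v)^{m-\mu}\quad\text{for all but finitely many }v.
\end{equation}
Sufficiency is clear. For necessity, take $f$ supported on a sparse sequence of
vectors violating \eqref{e:loss}. In the same way, \eqref{e:pde} is solvable in
$C^\infty$ if and only if \eqref{e:loss} holds for some $\mu$. The object to
study is therefore
\[
W_P(\psi)=\{x\in(0,\infty)^d:\ |P(xv)|<\psi(h(v))
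\text{ for infinitely many }v\in\Z^d\}.
\]

We call $P$ \emph{admissible} if
\begin{itemize}
\item[(A1)] $P_0$ has a real zero other than the origin;
\item[(A2)] the polynomials $\xi_1\partial_1P_0,\dots,\xi_d\partial_dP_0$ have no
common real zero other than the origin.
\end{itemize}
If (A1) fails, then \eqref{e:loss} holds with $\mu=0$ and there are no small
denominators. Condition (A2) holds whenever $P_0=\sum c_i\xi_i^{m/w_i}$ with all
$c_i\ne0$. When each $w_i$ divides $m$, it holds for all $P_0$ outside a proper
algebraic set. The wave, Klein--Gordon, Schr\"odinger, plate and Airy operators
are all admissible.

\section{Statement of results}\label{s:results}

Let $\psi:[1,\infty)\to(0,\infty)$. In Theorems~\ref{t1} and~\ref{t2} we assume
that
\[
\Psi(h):=\psi(h)/h^m\quad\text{is non-increasing.}
\]

\begin{theorem}\label{t1}
Let $P$ be admissible. Then $W_P(\psi)$ has
\[
\begin{cases}
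\text{measure zero}&\text{if }\ \sum_{h=1}^\infty h^{|w|-m-1}\psi(h)<\infty,\\[1ex]
\text{full measure}&\text{if }\ \sum_{h=1}^\infty h^{|w|-m-1}\psi(h)=\infty.
\end{cases}
\]
\end{theorem}

\begin{theorem}\label{t2}
Let $P$ be admissible and $d-1<s<d$. For every non-empty open set
$\Omega\subset(0,\infty)^d$,
\[
\cH^s(W_P(\psi)\cap\Omega)=
\begin{cases}
0&\text{if }\ \sum_{h=1}^\infty h^{|w|-1}\Psi(h)^{s-d+1}<\infty,\\[1ex]
\infty&\text{if }\ \sum_{h=1}^\infty h^{|w|-1}\Psi(h)^{s-d+1}=\infty.
\end{cases}
\]
\end{theorem}

Condition (A2) cannot simply be dropped. We show in \S\ref{s:example} that
Theorem~\ref{t1} is false for the non-singular quadratic form
$\xi_1\xi_2+\xi_3^2-\xi_4^2$, even if its trivial zeros are disregarded.

The first consequence settles the problem for sums of powers.

\begin{corollary}\label{c1}
Let $n\ge1$, let $k_0,\dots,k_n\in\N$ be arbitrary, and put
$\kappa=\sum_{i=0}^n1/k_i$. Suppose that $\psi(h)/h$ is non-increasing. Let $W$
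be the set of $x\in(0,\infty)^n$ for which
\[
|x_1a_1^{k_1}+\dots+x_na_n^{k_n}-b^{k_0}|<\psi\big(\max_ia_i^{k_i}\big)
\]
has infinitely many solutions in positive integers, and let $n-1<s\le n$. If
$\sum_hh^{\kappa-1}(\psi(h)/h)^{s-n+1}$ converges, then $\cH^s(W)=0$. If it
diverges, then $\cH^s(W)=\infty$, and for $s=n$ the set $W$ has full measure.
\end{corollary}

The case $k_0=\dots=k_n=2$ is the theorem of \cite{BDKL}, and $n=2$ is the
problem of \cite{HHK}. The case $n=1$ concerns $|xa^{k_1}-b^{k_0}|$, where there
is only one parameter. For equation \eqref{e:pde} we obtain the following.

\begin{corollary}\label{c2}
Let $P$ be admissible. For almost every $x$, equation \eqref{e:pde} is solvable
with loss $\mu$ if and only if $\mu>|w|$. For $\mu\ge|w|$, the set of $x$ for
which it is not solvable with loss $\mu$ has Hausdorff dimension $d-1+|w|/\mu$.
The set of $x$ for which it is not solvable in $C^\infty$ has dimension $d-1$.
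\end{corollary}

In practice the spatial periods are often given, and only the period in time can
be chosen. On the cubical torus the law is then different from the generic one,
whose series is $\sum h^{n-2}\psi(h)$.

\begin{theorem}\label{t3}
Let $n\ge2$ and let $\psi(h)/h^2$ be non-increasing. The set of $x>0$ for which
\[
|a_1^2+\dots+a_n^2-xb^2|<\psi(b)
\]
has infinitely many solutions $(a,b)\in\Z^n\times\N$ is null if the series
\[
\sum_{h=2}^\infty\frac{\psi(h)}{\sqrt{\log h}}\quad(n=2),\qquad\qquad
\sum_{h=2}^\infty\psi(h)\quad(n\ge3)
\]
converges, and has full measure if it diverges.
\end{theorem}

For $n=2$ this gives the exact threshold in Bourgain's one-parameter problem
\cite{Bou} for the forms $a_1^2+a_2^2-xb^2$. We do not obtain the threshold for a
fixed irrational torus.

\section{Proof of Theorem~\ref{t1}}\label{s:leb}

\subsection{The case of convergence}\label{s:conv}

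Fix a closed cube $K\subset(0,\infty)^d$. Let $k$ be large and
$2^k\le h(v)<2^{k+1}$, and put $\tilde v_i=2^{-kw_i}v_i$. The function
$F_v(x)=2^{-km}P(xv)$ is bounded in $C^2(K)$, and
\[
x_i\,\partial_iF_v(x)=(\xi_i\partial_iP_0)(x\tilde v)+O(2^{-k}).
\]
The points $x\tilde v$ stay in a compact set which avoids the origin, so (A2)
gives $|\nabla F_v|\gg1$ on $K$. Thus $K$ splits into $O(1)$ cubes, on each of
which one partial derivative of $F_v$ is $\gg1$ in modulus.

If $|P(xv)|<\psi(h(v))$, then $|F_v(x)|\ll\Psi(2^k)$. The set of such $x\in K$ is
therefore covered by $O(\Psi(2^k)^{1-d})$ balls of radius $\Psi(2^k)$. There are
$O(2^{k|w|})$ vectors $v$ for each $k$. Hence, for $d-1<s\le d$, we have
$\cH^s(W_P(\psi))=0$ whenever
\begin{equation}\label{e:dyadic}
\sum_k2^{k|w|}\Psi(2^k)^{s-d+1}
\end{equation}
converges. By monotonicity, \eqref{e:dyadic} converges if and only if
$\sum_hh^{|w|-1}\Psi(h)^{s-d+1}$ does. The case $s=d$ is the convergence part of
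Theorem~\ref{t1}.

\subsection{The case of divergence: auxiliary lemmas}

As in \cite{BDKL}, we use the following standard lemma (see \cite{Spr}).

\begin{lemma}\label{l:bc}
If $E_1,E_2,\dots$ are measurable subsets of a bounded set and
$\sum|E_i|=\infty$, then
\[
|\limsup E_i|\ \ge\ \limsup_{J\to\infty}\
\Big(\sum_{i\le J}|E_i|\Big)^2\Big/\sum_{i,j\le J}|E_i\cap E_j|.
\]
\end{lemma}

The next lemma, in the spirit of Cassels' zero--one law \cite{Cas}, lets us work
in boxes of one fixed size.

\begin{lemma}\label{l:01}
Let $X\subset\R^n$ be measurable, with $X-\log q\subset X$ for all $q\in\N^n$.
Suppose that there are a bounded set $B$ and $c>0$ such that
$|X\cap(z_0+B)|\ge c$ for all $z_0\in\R^n$. Then $X$ has full measure.
\end{lemma}

\proof The sets $X-\log(l!,\dots,l!)$ decrease with $l$, and each meets $B$ in
measure at least $c$. So their intersection $X^*\subset X$ has positive measure.
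It consists of those $z$ with $z+\log q\in X$ for all $q\in\N^n$. Hence it is
invariant under translation by the logarithms of positive rational vectors. These
form a dense group, so $X^*$ has full measure by the Lebesgue density theorem.
\qed

We also need the non-divergence estimate of Kleinbock and Margulis
\cite[Theorem~5.2 and Proposition~3.4]{KM}, in the following form.

\begin{lemma}\label{l:km}
Let $\mathcal F$ be a finite-dimensional space of real analytic functions on
$(0,\infty)$. Every point of $(0,\infty)$ is the centre of an interval $I$ for
which there are $C,\alpha>0$ with the following property. Let
$g:(0,\infty)\to\mathrm{SL}_4(\R)$ have all its minors in $\mathcal F$, and let
$0<\varrho\le1/4$. Suppose that
\[
\sup_{x\in I}\|g(x)(\mathbf n_1\wedge\dots\wedge\mathbf n_j)\|\ge\varrho
\]
whenever $\mathbf n_1,\dots,\mathbf n_j\in\Z^4$ are linearly independent. Then
for all $\epsilon>0$,
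\[
|\{x\in I:\ \|g(x)\mathbf n\|<\epsilon\text{ for some }
\mathbf n\in\Z^4\setminus\{0\}\}|\le C(\epsilon/\varrho)^\alpha .
\]
\end{lemma}

\subsection{The zero set in logarithmic coordinates}

By (A1), $P_0$ has a real zero, and by (A2) some $\xi_i\partial_iP_0$ is non-zero
there. Solving for $\xi_i$ and perturbing the other coordinates, we find such a
zero with no vanishing coordinate. After changing the signs of some variables, we
may write it as $e^{z^*}$.

Choose linear coordinates $z=(\rho,y,u)\in\R\times\R^{d-2}\times\R$ in which
$w=(1,0,0)$ and $\partial_uP_0(e^z)\ne0$ at $z^*$. When $d=2$ there is no
variable $y$. By homogeneity we may take $z^*=(0,y^*,u^*)$. Now $e^{-m\rho}P(e^z)$
is an analytic function of $(y,u,e^{-\rho})$, equal to $P_0(e^{(0,y,u)})$ when
$e^{-\rho}$ is replaced by $0$. The implicit function theorem gives a function
$G(y,\zeta)$, analytic near $(y^*,0)$, with $G(y^*,0)=u^*$ and
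\begin{equation}\label{e:G}
|P(e^z)|\ll e^{m\rho}\,|u-G(y,e^{-\rho})|
\end{equation}
for $\rho$ large, $y$ near $y^*$ and $u$ bounded. Put $g(y)=G(y,0)$. Either $G$
does not depend on $\zeta$, or
\begin{equation}\label{e:G1}
G(y,\zeta)=g(y)+\zeta^{\nu}G_1(y,\zeta)
\end{equation}
for an integer $\nu\ge1$ and an analytic $G_1$ with $G_1(\cdot,0)\not\equiv0$.

The point of the next lemma is that curvature need not be assumed.

\begin{lemma}\label{l:curv}
If $d\ge3$, the Hessian determinant of $g$ does not vanish identically.
\end{lemma}

\proof First, $P_0$ does not vanish on the $\xi_j$-axis for any $j$. Otherwise
Euler's identity $mP_0=\sum w_i\xi_i\partial_iP_0$ would contradict (A2) there.
For a non-empty proper subset $I$ of $\{1,\dots,d\}$, let $P_I$ be $P_0$ with the
variables outside $I$ set equal to zero. Then $P_I$ is not the zero polynomial.

Suppose that the lemma is false. On some open set the Hessian has constant rank
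less than $d-2$, so the fibres of $\nabla g$ are submanifolds of positive
dimension. The Hessian is symmetric, so the tangent space to a fibre is the
orthogonal complement of the tangent space to the image of $\nabla g$. It is
therefore constant along the fibre. Hence the fibres are pieces of affine
subspaces, and $g$ is affine on them.

It follows that through each point $z=(0,y,g(y))$, with $y$ in an open set, there
is a direction $e$ not parallel to $w$ such that $P_0(e^{z+\lambda e})=0$ for all
small $\lambda$, and hence for all $\lambda$. In the original coordinates, let
$I$ be the set of $i$ for which $e_i/w_i$ is largest. This is a proper subset.
The coefficient of $\exp(\lambda m\max_ie_i/w_i)$ in $P_0(e^{z+\lambda e})$ is
$P_I(e^z)$, so $P_I(e^z)=0$.

By homogeneity, $\prod_IP_I$ now vanishes on a $(d-1)$-dimensional piece of
$\{P_0=0\}$. So $P_0$ and some $P_I$ have a non-constant common factor. This
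factor is weighted homogeneous and omits some variable $\xi_j$. It therefore
vanishes on the $\xi_j$-axis, and so does $P_0$, a contradiction. \qed

Moving $y^*$ slightly and putting $u^*=g(y^*)$, we may assume that the Hessian of
$g$ is invertible at $y^*$, and that $G_1(y^*,0)\neq0$ in case \eqref{e:G1}. Fix
a small $\ve_0>0$, depending only on $P$. Given a positive non-increasing
sequence $\delta=(\delta_k)$, define for large $k$
\[
S_k=\{(\rho,y,u):\ |\rho-k\log2|\le\ve_0,\ \ |y-y^*|\le\ve_0,\ \
|u-G(y,e^{-\rho})|<\delta_k\},
\]
and let
\[
X(\delta)=\{z\in\R^d:\ z+\log v\in{\textstyle\bigcup_k}S_k
\text{ for infinitely many }v\in\N^d\}.
\]
If $z$ lies in a compact set and $z+\log v\in S_k$, then $h(v)\asymp2^k$, and
$|P(e^zv)|\ll2^{km}\delta_k$ by \eqref{e:G}. So for each compact set $K$ there
are $c,C>0$ such that
\begin{equation}\label{e:incl}
\exp(X(\delta)\cap K)\subset W_P(\psi)\qquad\text{if }\delta_k\le c\,\Psi(C2^k)
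\text{ for all large }k.
\end{equation}
The divergence part of Theorem~\ref{t1} thus follows from the next statement.

\begin{proposition}\label{p}
If $\sum_k2^{k|w|}\delta_k=\infty$, then $X(\delta)$ has full measure.
\end{proposition}

\subsection{The sets $E_v$ and their pairwise intersections}

Fix $z_0\in\R^d$. Until the end of \S\ref{s:leb}, $k$ is large in terms of $z_0$,
but \emph{no implied constant depends on $z_0$}. Write
$z_0+\log v=(\rho_v,y_v,u_v)$, and let $\cV_k$ be the set of $v\in\N^d$ with
\[
|\rho_v-k\log2|\le\ve_0/2,\qquad|y_v-y^*|\le\ve_0/2,\qquad|u_v-u^*|\le\ve_0.
\]
If $d=2$ and $w_1=w_2$, we keep only the primitive vectors. Put
\[
N_i=2^{kw_i}e^{-z_{0,i}},\qquad M_k=N_1\cdots N_d .
\]
Then $v_i\asymp N_i$ on $\cV_k$, and $\#\cV_k\asymp M_k$. We replace $\delta_k$
by $\min(\delta_k,1/M_k)$, and discard those $k$ for which $\delta_k<M_k^{-2}$.
The sequence remains non-increasing, and $\sum M_k\delta_k$ still diverges.

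Let $B$ be the set where $|\rho|\le\ve_0/2$, $|y|\le\ve_0/2$ and $|u|\le1$. For
$v\in\cV_k$ put
\[
\varphi_v(\rho,y)=G(y+y_v,e^{-\rho-\rho_v})-u_v,\qquad
E_v=\{(\rho,y,u)\in B:\ |u-\varphi_v(\rho,y)|<\delta_k\}.
\]
Since $|\varphi_v|\le1/2$, we have $|E_v|\asymp\delta_k$. Also
$z_0+E_v+\log v\subset S_k$.

Now let $k\le k'$. We drop the index $k$ and mark quantities belonging to $k'$
with a prime; thus $\delta'\le\delta$. For $v\in\cV_k$ and $v'\in\cV_{k'}$ put
\[
\sigma=|e^{-\nu\rho_v}-e^{-\nu\rho_{v'}}|,\qquad
\Theta=|y_v-y_{v'}|+\sigma+\delta,
\]
where $\sigma=0$ if $G$ does not depend on $\zeta$.

\begin{lemma}\label{l:overlap}
We have $|E_v\cap E_{v'}|\ll\delta\delta'/\Theta$. The intersection is empty
unless $|u_v-u_{v'}|\ll\Theta$.
\end{lemma}

\proof Put $\Phi=\varphi_v-\varphi_{v'}$ and $\Delta=y_v-y_{v'}$. In case
\eqref{e:G1}, regard $G$ as a function of $y$ and $\eta=\zeta^\nu$. The
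derivatives $\partial_\eta G$ and $\partial_\eta\nabla_yG$ are bounded. The
function $\zeta\partial_\zeta G$ has $\eta$-derivative $\nu G_1(y,0)+O(\zeta)$
and $y$-gradient $O(\eta)$. The two values of $\eta$ which occur in $\Phi$ differ
by $\asymp\sigma$. Hence, throughout $B$,
\begin{align*}
\Phi&=u_{v'}-u_v+O(|\Delta|+\sigma),\\
\nabla_y\Phi&=\mathrm{Hess}\,g(y^*)\,\Delta+O(\ve_0|\Delta|+\sigma),\\
|\partial_\rho\Phi|&\ge c\sigma-O(2^{-k}|\Delta|),
\end{align*}
with a constant $c>0$. This is also true when $G$ does not depend on $\zeta$.

A point of the intersection has $|\Phi|<2\delta$, so the first line gives the
second assertion. If $|\Delta|\ge C\sigma$ with $C$ large, the derivative of
$\Phi$ in the fixed direction $\mathrm{Hess}\,g(y^*)\Delta$ is $\gg|\Delta|$.
Otherwise $|\partial_\rho\Phi|\gg\sigma\gg|\Delta|$. In both cases the set of
$(\rho,y)$ with $|\Phi|<2\delta$ has measure $\ll\delta/\Theta$. Above each such
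point the intersection has length at most $2\delta'$. \qed

\subsection{Counting pairs of close vectors}\label{s:count}

Put $\Lambda_i=2^{(k'-k)w_i}$ and $L=\prod\Lambda_i=M'/M$. The $\Lambda_i$ are
integers, and $N_i'=\Lambda_iN_i$. For $0<t\ll\tau\ll1$, let $\cN(t,\tau)$ be the
number of pairs $v,v'\in\N^d$, with $v_i\asymp N_i$ and $v'_i\asymp N_i'$, for
which the ratios $r_i=v_i'/(\Lambda_iv_i)$ satisfy
\begin{equation}\label{e:close}
\log r_i=\lambda w_i+O(t)\quad(1\le i\le d)\qquad\text{for some }
\lambda=O(\tau).
\end{equation}
If $d=2$ and $w_1=w_2$, proportional pairs are not counted.

Write $v_i'/v_i=p_i/q_i$ in lowest terms. Then $q_i\ll N_i$, and each fraction
comes from $O(N_i/q_i)$ pairs $(v_i,v_i')$. For powers of two $Q_1,\dots,Q_d$,
let $R$ be the number of tuples of reduced fractions with $Q_i\le q_i<2Q_i$ which
satisfy \eqref{e:close}. Then
\begin{equation}\label{e:NR}
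\cN(t,\tau)\ll M\sum_{Q_i\ll N_i}\frac R{Q_1\cdots Q_d}.
\end{equation}
Put $A_i=Q_i^2\Lambda_i$. The possible values of $r_i$ are $\gg1/A_i$ apart.
Choosing $r_j$ first, we get for any $j$
\begin{equation}\label{e:R}
R\ll(A_j\tau+1)\prod_{i\ne j}(A_it+1).
\end{equation}

This will suffice unless $d=2$ and $w_1\ne w_2$, when it loses a logarithm. To
recover the logarithm we count rational points near the curve $r_2=r_1^\gamma$.
Such points, with independent denominators, were studied by Huxley \cite{Hux}. We
give a short proof of the bound we need by applying Lemma~\ref{l:km} on the Segre
quadric. For the use of non-divergence in counting rational points compare
\cite{BY}.

\begin{lemma}\label{l:curve}
Let $\gamma>0$, $\gamma\ne1$, and let $J\subset(0,\infty)$ be a compact interval.
There is $c\in(0,1)$ such that, for $Q^{-2}\le\ve\le1$, the number of pairs of
rationals $(r_1,r_2)$ with denominators at most $Q$, $r_1\in J$ and
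$|r_2-r_1^\gamma|\le\ve Q^{-2}$ is $O(\ve^cQ^2)$.
\end{lemma}

\proof Let $f=f(x)=x^\gamma$. Define linear forms in
$\mathbf n=(n_0,n_1,n_2,n_3)$ by
\[
\ell_0=n_0,\quad\ell_1=n_1-xn_0,\quad\ell_2=n_2-fn_0-f'\ell_1,\quad
\ell_3=n_3-xn_2-fn_1+xfn_0,
\]
and define $g(x)\in\mathrm{SL}_4(\R)$ by
\[
g(x)\mathbf n=\ve^{1/4}\,(Q^{-2}\ell_0,\ \ell_1,\ \ve^{-1}\ell_2,\ Q^2\ell_3).
\]
Its minors lie in a finite-dimensional space of analytic functions which does not
depend on $\ve$ or $Q$. We check the hypothesis of Lemma~\ref{l:km} on a fixed
interval $I$, with $\varrho\gg1$. The functions $1,x,f,xf$ are linearly
independent, and the case $j=4$ is trivial.

For $j=1$, we have $\sup_I|\ell_3(\mathbf n_1)|\gg1$ and $\ve^{1/4}Q^2\ge1$.

For $j=2$, two coordinates of $g(x)(\mathbf n_1\wedge\mathbf n_2)$ are the values
of $\ell_1\wedge\ell_3$ and $\ell_2\wedge\ell_3$, multiplied by $\ve^{1/2}Q^2$
and $\ve^{-1/2}Q^2$. Both factors are at least $1$. Since
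$d\ell_3/dx=-\ell_2-2f'\ell_1$, these coordinates dominate the Wronskian of
$\ell_3(\mathbf n_1)$ and $\ell_3(\mathbf n_2)$. The Wronskian of two independent
analytic functions is not identically zero. By compactness of the Grassmannian,
its supremum on $I$ is $\gg\|\mathbf n_1\wedge\mathbf n_2\|\ge1$.

For $j=3$, the forms $\ell_1,\ell_2,\ell_3$ vanish at $\mathbf c=(1,x,f,xf)$ and
$\ell_0(\mathbf c)=1$. So one coordinate is
$\pm\ve^{-1/4}Q^2\det(\mathbf c,\mathbf n_1,\mathbf n_2,\mathbf n_3)$. The
determinant is a non-zero integer combination of $1,x,f,xf$, so its supremum on
$I$ is $\gg1$.

Now let $r_i=p_i/q_i$ be a pair as in the lemma, and take
$\mathbf n=(q_1q_2,\,p_1q_2,\,q_1p_2,\,p_1p_2)$. For $r_1\le x<r_1+Q^{-2}$ we
have $|\ell_0|\le Q^2$ and
\begin{gather*}
\ell_1=q_1q_2(r_1-x)\ll1,\qquad
\ell_2=q_1q_2\big(r_2-f-f'\cdot(r_1-x)\big)\ll\ve,\\
\ell_3=q_1q_2(r_1-x)(r_2-f)\ll Q^{-2}.
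\end{gather*}
Thus $\|g(x)\mathbf n\|\ll\ve^{1/4}$. These intervals of $x$ are disjoint for
distinct $r_1$, and each $r_1$ occurs in $O(1)$ pairs. Applying Lemma~\ref{l:km}
to finitely many intervals $I$ covering $J+[0,1]$ completes the proof. \qed

\begin{lemma}\label{l:R}
Let $d=2$, $w_1\ne w_2$ and $0<\eta\le1$. There is $\beta\in(0,1/10)$ such that,
if $t\ll\min(Q_1,Q_2)^{-2-\eta}$ and $t\max(A_1,A_2)\le1$, then
\[
R\ll L^{2/3}\,Q_1Q_2\,\max(Q_1,Q_2)^{-\beta}.
\]
\end{lemma}

\proof Write $\min(Q_1,Q_2)=Q$ and $\max(Q_1,Q_2)=YQ$. By \eqref{e:R},
$R\ll\min(A_1,A_2)$. Hence
\begin{equation}\label{e:triv}
R/(Q_1Q_2)\ll L^{1/2}\qquad\text{and}\qquad R/(Q_1Q_2)\ll L/Y.
\end{equation}
The numbers $r_1,r_2$ have denominators at most $2LYQ$, and
$r_2-r_1^{w_2/w_1}\ll t$. Put $\ve=C(LY)^2Q^{-\eta}$ with $C$ large. If
$\ve\le1$, Lemma~\ref{l:curve} gives $R\ll\ve^c(LYQ)^2$. If $\ve>1$, the same
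bound follows from \eqref{e:triv}. So $R/(Q_1Q_2)\ll(LY)^4Q^{-c\eta}$. Take the
geometric mean of the two bounds \eqref{e:triv} and this one, with weights
$0.89$, $0.1$ and $0.01$. The result is
$R/(Q_1Q_2)\ll L^{0.585}\,Y^{-0.06}Q^{-c\eta/100}$. \qed

\begin{lemma}\label{l:N}
We have
\begin{align*}
\cN(t,1)&\ll MM't\,(t+1/k)+ML^{2/3}&&\text{if }d\ge3,\\
\cN(t,\tau)&\ll MM't\,(\tau+1/k)+ML^{2/3}&&\text{if }d=2.
\end{align*}
\end{lemma}

\proof Each $Q_i$ takes $O(k)$ values, and each $N_i$ exceeds any fixed power of
$k$.

Let $d\ge3$. Use \eqref{e:R} with the $j$ for which $A_j$ is least, and expand
the product. This gives
\[
R\ll\sum_{I\ne\emptyset}\ \prod_{i\in I}A_i^{1/\#I}\prod_{i\notin I}A_it,
\]
where $I$ runs over subsets of $\{1,\dots,d\}$. Insert this in \eqref{e:NR} and
sum over each $Q_i$. An index $i\notin I$ contributes $O(N_i't)$. An index
$i\in I$ contributes $O(N_i')$, $O(k\Lambda_i^{1/2})$ or $O(\Lambda_i^{1/\#I})$,
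according as $\#I=1$, $\#I=2$ or $\#I\ge3$. So the sets with $\#I=1$ give
$O(MM't^{d-1})$, those with $2\le\#I<d$ give $O(MM'tk^2/\min N_i)$, and the full
set gives $O(ML^{1/d})$.

Let $d=2$. If $t\max(A_1,A_2)\gg1$, then \eqref{e:R} gives
$R\ll A_1A_2t\tau+(A_1+A_2)t$. These terms contribute
$O(MM't(\tau+1/\min N_i))$ to \eqref{e:NR}. If $w_1=w_2$ there are no other
terms. Indeed, for a non-proportional pair $r_1\ne r_2$, and so
$t\gg|r_1-r_2|\gg1/\max(A_1,A_2)$.

It remains to treat the terms with $t\max(A_1,A_2)\le1$ when, say, $w_1<w_2$. If
$t>k^3/M$, then by \eqref{e:triv} they contribute $\ll k^2ML^{1/2}\le MM't/k$. If
$t\le k^3/M$, then $t\le N_1^{-2-\eta}$ for some $\eta\in(0,1]$ depending only on
$w$. Lemma~\ref{l:R} then shows that they contribute $O(ML^{2/3})$. \qed

\subsection{Completion of the proof of Theorem~\ref{t1}}

We claim that
\begin{equation}\label{e:pairs}
\sum_{v\in\cV_k}\sum_{v'\in\cV_{k'}}|E_v\cap E_{v'}|
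\ll M\delta\cdot M'\delta'+M'\delta'L^{-1/3}.
\end{equation}
If $d=2$ and $w_1=w_2$, proportional pairs are equal, being primitive. They occur
only for $k=k'$ and contribute $O(M\delta)$.

Sort the other intersecting pairs by the size of $\Theta$, say
$t\le\Theta<2t$ with $t=2^j\delta\ll1$. Since $\delta\ge M^{-2}$, there are
$O(k)$ classes. By Lemma~\ref{l:overlap}, a pair in the class $t$ has
$|E_v\cap E_{v'}|\ll\delta\delta'/t$ and satisfies \eqref{e:close} with
$\lambda=\rho_{v'}-\rho_v-(k'-k)\log2$. For $d\ge3$, Lemma~\ref{l:N} bounds the
sum by
\[
\sum_t\frac{\delta\delta'}t\Big(MM't(t+1/k)+ML^{2/3}\Big)
\ll\delta\delta'MM'+\delta'ML^{2/3},
\]
which is \eqref{e:pairs}.

For $d=2$ the same calculation works if each non-empty class has
$\lambda=O(\tau(t))$, where $t\ll\tau(t)\ll1$ and $\sum_t\tau(t)\ll1$. Here
$\Theta=\sigma+\delta$. If $G$ is constant then $\sigma=0$, and otherwise
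$\sigma\asymp2^{-\nu k}$ when $k'>k$. In these cases there are $O(1)$ classes and
we take $\tau=1$. In the remaining case $k'=k$ and
$\sigma\asymp2^{-\nu k}|\lambda|$. Then $t\ll\delta+2^{-\nu k}$, and we take
$\tau(t)=\min(1,2^{\nu k}t)$. This proves \eqref{e:pairs}.

Put $T=\sum_{k\le K}M_k\delta_k$, which tends to infinity with $K$. Sum over all
$v,v'$ in $\bigcup_{k\le K}\cV_k$. As $L=2^{(k'-k)|w|}$, we obtain
\[
\sum_v|E_v|\asymp T,\qquad\sum_{v,v'}|E_v\cap E_{v'}|\ll T^2+T .
\]
By Lemma~\ref{l:bc}, $|X(\delta)\cap(z_0+B)|\gg1$, with a constant independent of
$z_0$. Moreover $X(\delta)-\log q\subset X(\delta)$ for $q\in\N^d$, as one sees
on replacing $v$ by $qv$. Lemma~\ref{l:01} now gives Proposition~\ref{p}, and
Theorem~\ref{t1} follows.

\section{Proof of Theorem~\ref{t2} and the corollaries}\label{s:haus}

\subsection{Proof of Theorem~\ref{t2}}

The case of convergence was proved in \S\ref{s:conv}. For divergence we follow
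the slicing method of \cite{BVs}, which combines two facts.

The first is the Mass Transference Principle \cite[Theorem~2]{BVm}. Let
$0<\theta<1$, and consider a sequence of intervals in $\R$ with radii
$\delta_i\to0$. If the concentric intervals of radii $\delta_i^\theta$ have a
limsup set of full measure, then the limsup set of the original intervals has
infinite $\cH^\theta$-measure in every interval. The second is the inequality
\begin{equation}\label{e:slice}
\int^*\cH^\theta(A\cap\pi^{-1}(p))\,dp\ll\cH^{\theta+l}(A),
\end{equation}
valid for a linear projection $\pi$ onto $\R^l$ \cite[Theorem~7.7]{Mat}.

Put $\theta=s-d+1$. Fix a closed ball $K\subset\log\Omega$, and let $\delta_k$ be
the smaller of $c\Psi(C2^k)$ and $2^{-k|w|/\theta}$, with $c,C$ as in
\eqref{e:incl}. Then $\sum2^{k|w|}\delta_k^\theta=\infty$. By Proposition~\ref{p}
and Fubini's theorem, $X(\delta^\theta)$ has full measure in almost every line
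parallel to the $u$-axis.

On such a line, $X(\delta)$ is the limsup set of intervals of radii $\delta_k$.
We may keep only the finitely many intervals of level $k$ with centres in
$[-k,k]$, so that the radii tend to zero. The concentric intervals of radii
$\delta_k^\theta$ define $X(\delta^\theta)$. Hence $X(\delta)$ has infinite
$\cH^\theta$-measure in every segment of the line. By \eqref{e:slice},
$\cH^s(X(\delta)\cap K)=\infty$, and \eqref{e:incl} completes the proof.

\subsection{Proof of Corollary~\ref{c1}}

Take $P=\xi_1^{k_1}+\dots+\xi_n^{k_n}-\xi_0^{k_0}$, $m=\prod k_i$ and
$w_i=m/k_i$, so that $|w|=m\kappa$. Since $P$ has a positive zero, the solutions
constructed above are positive integer vectors. The map
\[
(x_0,\dots,x_n)\mapsto
\big(x_0,\ x_1^{k_1}/x_0^{k_0},\dots,x_n^{k_n}/x_0^{k_0}\big)
\]
is a diffeomorphism of $(0,\infty)^{n+1}$. For $x$ in a compact set, solutions
$v=(b,a_1,\dots,a_n)$ of either inequality have $\max a_i^{k_i}\asymp h(v)^m$. So
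on compact sets the preimage of $(0,\infty)\times W$ lies between two sets of
this kind: $W_P(\psi_+)$, and the part of $W_P(\psi_-)$ given by positive $v$.
Here $\psi_\pm(h)=c_\pm\psi(C_\pm h^m)$ for suitable constants.

The series of Theorems~\ref{t1} and~\ref{t2} for $\psi_\pm$, with $s+1$ in place
of $s$, converge if and only if the series in the corollary does. Finally
$\cH^{s+1}(I\times A)\asymp\cH^s(A)$ for a bounded interval $I$, by
\eqref{e:slice} and the obvious covering.

\subsection{Proof of Corollary~\ref{c2}}

For $\mu>0$, the set where \eqref{e:loss} fails contains
$W_P(h^{m-\mu}/\log(2h))$ and is contained in $W_P(h^{m-\mu})$. The first two
assertions follow from Theorems~\ref{t1} and~\ref{t2}. Letting $\mu\to\infty$, we
see that the set where solvability in $C^\infty$ fails has dimension at most
$d-1$.

This set contains $\exp X(\delta)$ for $\delta_k=2^{-k^2}$. On each line parallel
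to the $u$-axis, the centres of the intervals of level $k$ become dense as
$k\to\infty$. By Baire's theorem $X(\delta)$ meets every such line, so its
dimension is at least $d-1$.

\subsection{The role of condition (A2)}\label{s:example}

Let $P=\xi_1\xi_2+\xi_3^2-\xi_4^2$, with all weights equal to $1$, and let
$\psi(h)=h^{-2}/\log(2h)$. The series in Theorem~\ref{t1} diverges. Disregard the
vectors with $v_1v_2=v_3=v_4=0$, for which $P(xv)=0$ for all $x$. We claim that
almost every $x$ has only finitely many other solutions.

Let $h(v)\asymp H$. The value $P(xv)$ depends only on the triple
$(v_1v_2,v_3,v_4)$. By Erd\H os' multiplication table theorem \cite{Erd}, the
product $v_1v_2$ takes $O(H^2(\log H)^{-c})$ values for some $c>0$. So there are
$\ll Y^2\min(Y^2,H^2(\log H)^{-c})$ triples with
$|v_1v_2|+v_3^2+v_4^2\asymp Y^2$. In a fixed compact set, each triple accounts
for a set of $x$ of measure $O(\psi(H)/Y^2)$. The sum over dyadic $Y\ll H$ is
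$O((\log H)^{-1-c}\log\log H)$. This is summable over dyadic $H$, and the claim
follows from the Borel--Cantelli lemma.

\section{The cubical torus: proof of Theorem~\ref{t3}}\label{s:cube}

Put $\Psi(h)=\psi(h)/h^2$. Let $\omega_k=\sqrt k$ if $n=2$, and $\omega_k=1$ if
$n\ge3$. The series in the theorem converges if and only if
$\sum8^k\Psi(2^k)/\omega_k$ does.

\subsection{The case of convergence}

Let $x$ lie in a compact set and $b\asymp2^k$. Then $\sum a_i^2\ll4^k$, and this
sum takes $O(4^k/\omega_k)$ values; for $n=2$ this is Landau's theorem. Each
value and each $b$ give an interval of $x$ of length $O(\Psi(2^k))$. The
Borel--Cantelli lemma applies.

\subsection{The case of divergence: reduction to a counting problem}

For $n\ge3$ let $\cB$ be the set of positive integers congruent to $1$ modulo
$4$. For $n=2$ let $\cB$ be the set of positive integers all of whose prime
factors are congruent to $1$ modulo $4$. Every element of $\cB$ is a sum of $n$
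squares. The set $\cB_k=\cB\cap[4^k,2\cdot4^k]$ has $\asymp4^k/\omega_k$
elements, again by Landau's theorem when $n=2$.

Let $(\delta_k)$ be non-increasing with $\sum8^k\delta_k/\omega_k=\infty$. Let
$X$ be the set of $z\in\R$ for which
\begin{equation}\label{e:cube}
|2z+2\log b-\log j|<\delta_k,\qquad b\in\N,\quad j\in\cB_k,
\end{equation}
has infinitely many solutions $(k,b,j)$. Taking $x=e^{2z}$ and arguing as for
\eqref{e:incl}, it is enough to show that $X$ has full measure. Since
$X-\log q\subset X$ for $q\in\N$, Lemma~\ref{l:01} reduces this to the bound
$|X\cap[z_0-1,z_0+1]|\gg1$, uniformly in $z_0$.

We use the notation of \S\ref{s:count} with $d=2$, $w=(1,2)$, $N_1=2^ke^{-z_0}$
and $N_2=4^k$. Thus $\Lambda_2=\Lambda_1^2=L^{2/3}$. Let $\cV_k$ consist of the
pairs $(b,j)$ with $N_1\le b\le\sqrt2N_1$ and $j\in\cB_k$, so that
$\#\cV_k\asymp M/\omega_k$. By truncating $\delta_k$ and discarding some $k$, we
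may assume that $k^{-2}\le M\delta\le\omega_k$. The intervals \eqref{e:cube} then
lie in $[z_0-1,z_0+1]$.

Let $\cN^*$ be the number of pairs in $\cV_k\times\cV_{k'}$, $k\le k'$, whose
intervals meet. Such a pair satisfies \eqref{e:close} with $t=\delta$ and
$\tau=1$. We shall prove that
\begin{equation}\label{e:Nstar}
\cN^*\ll\frac{MM'\delta}{\omega_k\omega_{k'}}+\frac{ML^{2/3}}{\omega_k}.
\end{equation}
Each intersection has length at most $\delta'$, and
$\sum_{k\le k'}L^{-1/3}/\omega_k\ll1/\omega_{k'}$. So \eqref{e:Nstar} and
Lemma~\ref{l:bc} give the required bound, as at the end of \S\ref{s:leb}. For
$n\ge3$, \eqref{e:Nstar} follows from Lemma~\ref{l:N}.

\subsection{Sums of two squares}

Let $n=2$. Sieves have long been used for restricted numerators; see
\cite[Chapter~6]{Har}. We need two instances of the upper bound sieve \cite{HR},
obtained by sifting with the primes congruent to $3$ modulo $4$. Let $Y\ge2$.
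\begin{itemize}
\item[(S1)] An interval of length $Y$ contains $O(Y/\sqrt{\log Y})$ elements of
$\cB$.
\item[(S2)] The image under a matrix in $\mathrm{GL}_2(\Z)$ of a rectangle with
sides $Y_1,Y_2\ge Y$, parallel to the axes, contains $O(Y_1Y_2/\log Y)$ points of
$\cB\times\cB$.
\end{itemize}

Suppose first that $k'\ge2k$. Given $b,j,b'$, the number $j'$ lies in an interval
of length $\asymp\delta N_2'\ge2^{k'/3}$. Then (S1) gives \eqref{e:Nstar}.

Now let $k\le k'<2k$, so that $\omega_k\omega_{k'}\asymp k$. Write $N=N_1$. Then
$N_2=N^{2+o(1)}$ and $\delta=N^{-3+o(1)}$ as $k\to\infty$. For fixed $b,b'$, the
points $(j,j')$ lie in the parallelogram
\[
\Pi:\qquad|j|\le2N_2,\qquad|j'-j\,b'^2/b^2|\le C\delta N_2',
\]
where $C$ is a constant. Its area is
$\cA\asymp\delta N_2N_2'=\Lambda_2N^{1+o(1)}$. Let $\lambda_1\le\lambda_2$ be the
successive minima of $\Pi$, and let the primitive vector $(q,p)$ attain
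$\lambda_1$. By Minkowski's theorem $\lambda_1\lambda_2\asymp1/\cA$. In a reduced
basis of $\Z^2$, the integer points of $\Pi$ have coordinates $O(1/\lambda_1)$
and $O(1/\lambda_2)$.

By \eqref{e:R} and Lemma~\ref{l:R} with $\eta=1/2$, we have
\begin{equation}\label{e:R2}
R\ll A_1A_2t+L^{2/3}Q_1Q_2\max(Q_1,Q_2)^{-\beta}
\qquad\text{if }t\ll\min(Q_1,Q_2)^{-5/2}.
\end{equation}
Put $\epsilon=\beta/4$. There are three cases.

\medskip\noindent{\bf Case (i): $\lambda_2\le N^{-\epsilon}$.}
By (S2), $\Pi$ contains $O(\cA/k)$ points of $\cB\times\cB$. There are
$O(N_1N_1')$ pairs $(b,b')$, so the total is $O(MM'\delta/k)$.

\medskip\noindent{\bf Case (ii): $N^{-\epsilon}<\lambda_2\le1$.}
Now $\Pi$ contains $O(\cA)$ integer points, so it is enough to show that only
$O(N_1N_1'/k)$ pairs $(b,b')$ belong to this case. Since
$\lambda_1\ll N^\epsilon/\cA$, we have for large $k$
\[
|q|\le N^{1+2\epsilon}/\Lambda_2,\qquad|p-q\,b'^2/b^2|\le N^{2\epsilon-2}.
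\]
In particular $q\neq0$, and we take $q>0$. Let $Q_1$ and $Q_2$ be the dyadic
sizes of the denominators of $b'/b$ and $p/q$. These two fractions satisfy
\eqref{e:close} with $t=N^{2\epsilon-2}/(Q_2\Lambda_2)\le Q_2^{-5/2}$. By
\eqref{e:R2}, the number of pairs $(b,b')$ is
\[
\ll\sum_{Q_1,Q_2}\frac N{Q_1}R
\ll k^2\max_{Q_2}\Big(N^{2\epsilon}\Lambda_1Q_2+N\Lambda_2Q_2^{1-\beta}\Big)
\ll k^2N^2\Lambda_1\big(N^{4\epsilon-1}+N^{2\epsilon-\beta}\big).
\]
In the last step we used $\Lambda_2^\beta\le\Lambda_1$. As
$N^2\Lambda_1=N_1N_1'$, this is more than enough.

\medskip\noindent{\bf Case (iii): $\lambda_2>1$.}
Every integer point of $\Pi$ is a multiple of $(q,p)$. If there is a solution
$(j,j')$, we may take $q>0$, and $p/q$ is $j'/j$ in lowest terms. Moreover
$q\ll\lambda_1N_2\ll N_2/\cA\le N^{1+o(1)}$. The multiplier $j/q$ divides $j$, so
it lies in $\cB$. By (S1) it takes $O(N_2/(q\sqrt k))$ values. We apply
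\eqref{e:R2} with $t=\delta$, which is allowed because $Q_1\ll N$. The total is
\[
\ll\frac M{\sqrt k}\sum_{Q_1\ll N}\ \sum_{Q_2\ll N_2/\cA}\frac R{Q_1Q_2}
\ll\frac M{\sqrt k}\Big(\frac{M'\delta}{\cA}+L^{2/3}\Big).
\]
Since $\cA\ge\sqrt k$, this is within the bound \eqref{e:Nstar}.

\medskip
This proves \eqref{e:Nstar} and completes the proof of Theorem~\ref{t3}.

\end{document}
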